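\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\beh}{\setminus}

\begin{document}

\title{One edge can change the critical values\\ of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Pemantle and Stacey conjectured that adding or removing finitely many edges
does not change the critical values of the contact process on a connected
graph. We disprove this conjecture. For every $M$ there is a connected graph
of bounded degree on which one extra edge divides the critical infection rates
for global and for local survival by at least $M$. We also show that a finite
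change of the graph cannot create survival if the probability that the starting
vertex is infected at time $t$ is integrable against $t$, that this power of
$t$ is optimal, and that the condition holds below the critical values of all
local limits of the graph. The main tools are duality and an exponential
transform of subharmonic functions. The result on local limits adapts Swart's proof of the
sharpness of the phase transition.
\end{abstract}

\section{Introduction and results}

Let $G=(V,E)$ be a connected graph of bounded degree. The \emph{contact
process} on $G$ with \emph{infection rate} $\la>0$ is the Markov process
$(\eta_t)_{t\geq0}$ on the subsets of $V$ in which each vertex of $\eta_t$,
called \emph{infected}, recovers at rate one and infects each of its neighbors
at rate $\la$. On finite sets $A$, its generator acts as
\begin{equation}\label{gen}
L_\la f(A):=\la\sum_{x\in A}\ \sum_{y\notin A,\ y\sim x}
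\big\{f(A\cup\{y\})-f(A)\big\}+\sum_{x\in A}\big\{f(A\beh\{x\})-f(A)\big\}.
\end{equation}
We write $\eta^A_t$ for the process started in $A$, and
$\eta^x_t:=\eta^{\{x\}}_t$. The process is increasing in $A$, $\la$ and $E$,
and it is self-dual:
\begin{equation}\label{dual}
\P[\eta^A_t\cap B\neq\emptyset]=\P[A\cap\eta^B_t\neq\emptyset]
\qquad(A,B\subset V,\ t\geq0).
\end{equation}
For these and other basic facts, see \cite{Lig99}.

Fix a vertex $o$. The process \emph{survives} if, with positive probability,
$\eta^o_t\neq\emptyset$ for all $t$. Otherwise it \emph{dies out}. It
\emph{survives locally} if, with positive probability, $o\in\eta^o_t$ for
arbitrarily large $t$. Since $G$ is connected, neither property depends on
$o$. The corresponding \emph{critical values} are
\begin{equation}
\begin{split}
\la_1(G)&:=\inf\{\la:\mbox{the process survives}\},\\
\la_2(G)&:=\inf\{\la:\mbox{the process survives locally}\},
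\end{split}
\end{equation}
and they satisfy $\la_1(G)\leq\la_2(G)$.

Call a connected graph $G'=(V,E')$ a \emph{finite modification} of $G$ if $E$
and $E'$ differ in finitely many edges. Pemantle and Stacey \cite{PS01}
conjectured that a finite modification has the same critical values as the
original graph. The conjecture is natural, since a finite set of vertices,
however well connected, can do no more than stay infected, and it cannot do so
forever. Our main result shows that it is false.

\begin{theorem}[Effect of a single edge]\label{T:main}
Let $M\geq1$ and $0\leq s<1$. There exist a connected graph $G$ of bounded
degree, a graph $G'$ obtained from $G$ by adding one edge, and a $\la>0$ with
the following properties.
\begin{itemize}
\item[\rm(i)] On $G$, the process with infection rate $M\la$ dies out and
satisfies $\int_0^\infty t^s\,\P[o\in\eta^o_t]\,\di t<\infty$.
\item[\rm(ii)] On $G'$, the process with infection rate $\la$ survives
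locally.
\end{itemize}
In particular, $\la_1(G')\leq\la_2(G')\leq\la_1(G)/M\leq\la_2(G)/M$.
\end{theorem}

Thus the conjecture fails for both critical values at once. Our graphs contain
cycles and have a large maximal degree. We do not know whether the conjecture
holds when both graphs are trees.

Jung \cite{Jun05} proved the conjecture for $\la_1$ when $G$ is
vertex-transitive; see also \cite{AJ07} for the subcritical estimates that are
available on such graphs. In the other direction, the closest earlier result
is due to Szab\'o and Valesin \cite{SV16}. They constructed a tree of unbounded
degree on which the process survives for all $\la>0$, and which falls apart,
after the removal of one edge, into two trees with positive critical values.
Because the removal disconnects the graph, this left the conjecture open. Like
them, we build our graph from pieces that hold the infection for a long time
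and from long paths that rarely transmit it. This type of construction also
appears in \cite{SS97,BBV22}.

Our graph is a half-line whose $k$-th vertex is joined, by a long path, to a
finite expander $B_k$. Let $r_k$ be the probability that the infection crosses
this path, and let $T_k$ be the time for which $B_k$ stays infected. Roughly
speaking, we arrange that
\begin{equation}\label{window}
r_{k+1}^{-1}\ll T_k\ll r_k^{-2}.
\end{equation}
By the second inequality, an infection of the half-line rarely comes back by
way of $B_k$, and the process dies out. Now let $a_k$ be the probability that
the infection spreads from the origin to $B_k$, possibly with the help of the
earlier expanders. By duality, $a_k$ is also the fraction of time for which an
infected $B_k$ keeps the origin infected. So $B_k$ passes the infection on to
$B_{k+1}$ with high probability as soon as $a_kT_kr_{k+1}\gg1$, and in that
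case $a_{k+1}\approx a_k$. By the first inequality in (\ref{window}), this
induction runs forever if the first $a_k$ is not small. A shortcut from the
origin to the first expander is enough to start it.

Along the time axis of the origin, the expanders act like the long bonds of a
one-dimensional percolation model. For such models, Newman and Schulman
\cite{NS86} showed that strengthening the short bonds can create percolation
when the bond probabilities decay more slowly than the inverse square of the
length. The same borderline appears here.

\begin{theorem}[Stability under fast decay]\label{T:stable}
Assume that the process on $G$ with infection rate $\la$ satisfies
\begin{equation}\label{decay}
\int_0^\infty t\,\P[o\in\eta^o_t]\,\di t<\infty.
\end{equation}
Then, at rate $\la$, there is no local survival on any finite modification of
$G$. If moreover the process dies out on $G$, then it dies out on every finite
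modification of $G$.
\end{theorem}

By Theorem~\ref{T:main}, the factor $t$ in (\ref{decay}) cannot be replaced by
$t^s$ for any $s<1$.

The proof of Theorem~\ref{T:unif} below adapts Swart's proof \cite{Swa18} that subcritical contact
processes on groups decay exponentially. He uses duality to turn an invariant
measure into a harmonic function with bounded increments. He then shows that,
after a change of the rates, an exponential transform of this function is a
bounded submartingale. In the proof of Theorem~\ref{T:main}, the transform
of the number of infected vertices gives the lifetime of the expanders, while the
self-duality (\ref{dual}) drives the induction sketched above.

Swart's argument and its relatives \cite{AJ07,BDM25,CS26} concern
translation-invariant systems. If one normalizes the harmonic function at its
best vertex, the argument extends to arbitrary graphs, and it limits what a
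finite modification can achieve. Say that a connected graph $H$ is a
\emph{local limit} of $G$ if there are vertices $x_n$ of $G$ and a vertex $x$
of $H$ such that, for each $R$, the rooted $R$-balls around $x_n$ and $x$ are
isomorphic for large $n$. Set
\begin{equation}
\la_{\rm u}(G):=\inf\{\la_1(H):H\mbox{ is a local limit of }G\}\leq\la_1(G).
\end{equation}

\begin{theorem}[Lower bound for modified graphs]\label{T:unif}
If $\la<\la_{\rm u}(G)$, then $\sup_{x\in V}\E[|\eta^x_t|]$ decays
exponentially in $t$. Every finite modification $G'$ of $G$ satisfies
$\la_1(G')\geq\la_{\rm u}(G)$.
\end{theorem}

In particular, adding finitely many edges does not change $\la_1$ on any graph
with $\la_{\rm u}=\la_1$, a class that contains the quasi-transitive graphs.
Extra edges can only lower $\la_1$ on a graph which has a local limit with a
strictly smaller critical value.

\section{Proofs}

We use the graphical representation. Each vertex carries a rate one Poisson
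process of \emph{recovery marks} on $\R$, and each oriented edge carries a
Poisson process of \emph{arrows}, whose rate is the infection rate. These
processes are independent, and we refer to all their points as \emph{marks}.
An \emph{infection path} moves forward in time, may follow arrows, and avoids
recovery marks. Then $\eta^A_t$ is the set of $y$ such that an infection path
leads from $A\times\{0\}$ to $(y,t)$. The process on a subgraph $X$ is obtained
by allowing only paths in $X$. We let $p^X_t(x,y)$ denote the probability that
such a path leads from $(x,0)$ to $(y,t)$. Reversing time and all arrows
preserves the law of the marks, which is the pathwise form of (\ref{dual}).

We start by constructing the graphs of Theorem~\ref{T:main}. Given $M$ and $s$,
choose an integer $q\geq10$ with $(1+s)q<2(q-4)$. Next, choose an even integer
$\ell$ so large that
\begin{equation}\label{ell}
\ell\geq\max\big\{16^q,\ 2(4q)^{q-1},\ 8M\big\}
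\quad\mbox{and}\quad
(4M/\ell)^{2(q-4)}(24M\ell)^{(1+s)q}\leq1.
\end{equation}
Set
\begin{equation}\label{par}
\begin{gathered}
D:=\ell^2,\qquad\la:=1/\ell,\qquad\rho:=4q/\ell\leq1/4,\\
n_k:=qk^2,\qquad d_k:=(q-4)k^2,\qquad T_k:=\ell^{(q-2)k^2}.
\end{gathered}
\end{equation}
Finally, let $K$ be a large integer, depending on $q$ and $\ell$. We will
impose finitely many conditions on $K$, each of which says that some
inequality holds for all $k\geq K$.

By Friedman's theorem \cite{Fri08}, for even $D\geq4$ and all large $n$ there is a
simple $D$-regular graph on $n$ vertices whose second largest adjacency
eigenvalue is at most $2\sqrt{D-1}+1$. For our $D$, this is at most $D/2$. For
$k\geq K$, let $B_k$ be such a graph on $n_k$ vertices. It is connected, and
by the variational formula for the second eigenvalue, the number $e(A)$ of
edges between a set $A\subset B_k$ and its complement in $B_k$ satisfies
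\begin{equation}\label{expand}
e(A)\geq\tfrac12D\,|A|\,\big(1-|A|/n_k\big).
\end{equation}
Fix a vertex $g_k$ of $B_k$.

The graph $G$ consists of a half-line $v_K,v_{K+1},\ldots$, called the
\emph{spine}, and of a finite \emph{branch} $Y_k$ for each $k\geq K$. The
branch $Y_k$ consists of $B_k$, a path $P_k$ with $d_k$ vertices and endpoints
$u_k,u'_k$, and the edge $\{u'_k,g_k\}$. It is attached to the spine by the
edge $\{v_k,u_k\}$. We put $o:=v_K$ and obtain $G'$ from $G$ by adding the edge
$\{o,g_K\}$. Both graphs are connected and have maximal degree at most $D+2$.

\begin{lemma}[Extinction without the extra edge]\label{L:die}
The process on $G$ with infection rate $\mu:=M\la$ dies out and satisfies
$\int_0^\infty(1+t)^s\,\P[o\in\eta^o_t]\,\di t<\infty$.
\end{lemma}

\begin{proof}
Note that $\mu\leq1/8$. For nonnegative functions of time, put
$\|f\|:=\int_0^\infty(1+t)^sf(t)\,\di t$. Then $\|f*g\|\leq\|f\|\,\|g\|$ and
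$\|e^{-t}\|\leq2$. We bound the probability that there is an infection path of
a given type by the expected number of ways to choose certain of its arrows.
The pieces of the path between these arrows use disjoint time intervals. By
the Mecke formula for Poisson processes, the bound is therefore a convolution,
with a factor $\mu$ for each chosen arrow.

An infection path in $P_k$ that has a given starting point and uses $j$ arrows
follows one of at most $2^j$ walks. Such paths contribute at most
$2^j\mu^j2^{j+1}=2(4\mu)^j$ to the norm. Since $4\mu\leq1/2$, it follows that
\begin{equation}\label{pathbd}
\big\|p^{P_k}(u_k,u_k)\big\|\leq4
\quad\mbox{and}\quad
\mu\big\|p^{P_k}(u_k,u'_k)\big\|=\mu\big\|p^{P_k}(u'_k,u_k)\big\|
\leq(4\mu)^{d_k}.
\end{equation}

Next we bound the lifetime of the process on $Y_k$. Suppose that each vertex of
$Y_k$ has a recovery mark in $(0,1]$ that comes before its first outgoing arrow
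in $Y_k$ after time $0$. Then no infection path in $Y_k$ crosses the time
interval $[0,1]$. For a vertex $x$, the condition has probability
$(1-e^{-c})/c\geq1/(2c)$, where $c:=1+\mu\deg(x)$. We have $c\leq3M\ell$ on
$B_k$ and $c\leq2$ on $P_k$. So the conditions hold simultaneously with
probability at least $\pi_k:=(24M\ell)^{-n_k}$, and hence
\begin{equation}\label{lifebd}
\big\|p^{Y_k}(g_k,g_k)\big\|
\leq\int_0^\infty(1+t^s)(1-\pi_k)^{\lfloor t\rfloor}\,\di t
\leq6\,\pi_k^{-1-s}.
\end{equation}

An infection path in $Y_k$ from $u_k$ to $u_k$ either stays in $P_k$, or it can
be cut at the first arrow that enters $B_k$ and the last arrow that leaves
$B_k$. By (\ref{pathbd}), (\ref{lifebd}) and (\ref{ell}),
\begin{equation}
\big\|p^{Y_k}(u_k,u_k)\big\|
\leq4+6\Big[(4M/\ell)^{2(q-4)}(24M\ell)^{(1+s)q}\Big]^{k^2}\leq10.
\end{equation}

Now consider an infection path in $G$ from $o$ to a vertex of the spine.
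Between two consecutive stays at spine vertices, it either jumps to one of at
most two neighbors on the spine, or it makes an excursion into a branch. Thus
\begin{equation}\label{spine}
\sum_{k\geq K}\big\|p^G(o,v_k)\big\|
\leq2\sum_{j\geq0}\big[2(2\mu+10\mu^2)\big]^j<\infty.
\end{equation}
This contains the integral bound. It also shows that the expected number of
recoveries of infected spine vertices is finite. Almost surely, therefore, only
finitely many spine vertices are ever infected, and the process is confined to
these vertices and their branches. A contact process on a finite graph dies
out, and there are only countably many finite subgraphs, so the proof is
complete.
\end{proof}

From here until the end of the proof of Theorem~\ref{T:main}, the infection
rate is $\la$. We call a subset of $B_k$ \emph{large} if it has more than
$n_k/2$ elements, so that any two large sets intersect. Lower bounds on
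lifetimes in terms of edge expansion go back at least to \cite{GMT05}. We need
a version with a nearly optimal exponent.

\begin{lemma}[Lifetime of the expanders]\label{L:blob}
For $k\geq K$, nonempty $A\subset B_k$ and $k^4\leq t\leq T_k$, the process on
$B_k$ satisfies
\begin{equation}
\P[\eta^A_t\mbox{ is not large}]\leq\rho^{|A|}+2^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Write $n:=n_k$, $N:=(q-1)k^2$ and $h(A):=|A|$. Since $\rho\la=4q/D$, formula
(\ref{expand}) shows that $h$ is subharmonic at the lower rate $\rho\la$, up to
level $N$:
\begin{equation}
L_{\rho\la}h(A)=\rho\la\,e(A)-|A|\geq|A|\qquad(|A|\leq N).
\end{equation}
For all $A$ we have $L_{\rho\la}h(A)\geq-n$. We apply Lemma~\ref{L:trans} from
the appendix to $f:=\rho^h$. It gives $L_\la f(A)\leq-f(A)$ if
$1\leq|A|\leq N$, and $L_\la f(A)\leq n\rho^N$ if $|A|>N$. In the latter case
$f(A)\leq\rho^N$. Setting $b:=(n+1)\rho^N$ and
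$f_+(A):=f(A)1_{\{A\neq\emptyset\}}$, we obtain
\begin{equation}
L_\la f\leq b\quad\mbox{and}\quad L_\la f_+\leq-f_++b.
\end{equation}
The first inequality yields
$\P[\eta^A_t=\emptyset]\leq\E[f(\eta^A_t)]\leq\rho^{|A|}+bt$. The second yields
$\E[f_+(\eta^A_t)]\leq e^{-t}+b$, and hence
\begin{equation}
\P\big[1\leq|\eta^A_t|\leq n/2\big]\leq\rho^{-n/2}(e^{-t}+b).
\end{equation}
By (\ref{ell}) and (\ref{par}),
\begin{equation}
bT_k=(n+1)\big((4q)^{q-1}/\ell\big)^{k^2}\leq(n+1)2^{-k^2},\qquad
\rho^{-n/2}b\leq(n+1)2^{-k^2}.
\end{equation}
Moreover $\rho^{-n/2}e^{-t}\leq\ell^{qk^2}e^{-k^4}$. If $K$ is large, the sum
of these three bounds is at most $2^{-k}$ for all $k\geq K$.
\end{proof}

Let $X_k$ be the subgraph of $G'$ induced by $v_K,\ldots,v_k$ and
$Y_K,\ldots,Y_k$. In particular, $X_k$ contains the extra edge. Define
\begin{equation}\label{ak}
a_k:=\inf_{2T_{k-1}\leq t\leq T_k}
\P\big[\eta^o_t\cap B_k\mbox{ is large}\big],
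\end{equation}
where $\eta$ is the process on $X_k$.

Given neighbors $x,y$, we say that there is a \emph{step} from $x$ to $y$ in a
time interval of length one if this interval contains an arrow from $x$ to $y$
and no recovery mark at $x$ or $y$. This has probability
$e^{-2}(1-e^{-\la})\geq\la/16$.

\begin{lemma}[Passing on the infection]\label{L:step}
If $k\geq K$ and $a_k\geq\la/64$, then $a_{k+1}\geq a_k-3\cdot2^{-k}$.
\end{lemma}

\begin{proof}
We call the marks on the vertices and edges of $X_k$ \emph{old}, and the
remaining marks of $X_{k+1}$ \emph{new}. We first use the old marks to find
many times at which the origin is infected. We then use the new marks to carry
the infection to $B_{k+1}$.

Let $o=x_0,x_1,\ldots,x_m=g_{k+1}$ be the route along the spine and $P_{k+1}$.
Its length satisfies $m\leq d_{k+1}+k+1$. Let $R_t$ be the event that for each
$1\leq i\leq m$, there is a step from $x_{i-1}$ to $x_i$ in $(t+i-1,t+i]$. We
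write $R_t=R^{\rm old}_t\cap R^{\rm new}_t$, where the two events collect the
conditions on old and on new marks. Only the first $k-K+1\leq k$ steps involve
old marks, so
\begin{equation}\label{route}
\P[R^{\rm old}_t]\geq(\la/16)^k\quad\mbox{and}\quad
\P[R^{\rm new}_t]\geq(\la/16)^m.
\end{equation}
Put
\begin{equation}
S:=T_{k-1},\qquad U:=2(k+1)^4,\qquad J:=\lfloor S/U\rfloor,\qquad
W:=\lfloor T_k/(4S)\rfloor-1.
\end{equation}
For $K$ large we have $m\leq(k+1)^4$ and $U\leq S$. For $1\leq i\leq W$, we
call $(4iS,4(i+1)S]$ the $i$-th \emph{window}, and we call the times
$4iS+2S+jU$ with $0\leq j<J$ its \emph{trial times}. All windows lie in
$[2S,T_k]$. The intervals $(t,t+U]$, with $t$ a trial time, are disjoint, and
each lies in the window of $t$.

Say that a trial time $t$ in the $i$-th window is \emph{promising} if
$R^{\rm old}_t$ occurs and the set
\begin{equation}\label{back}
\big\{y\in B_k:\mbox{an infection path in $X_k$ leads from $(y,4iS)$ to
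$(o,t)$}\big\}
\end{equation}
is large. By duality, the set in (\ref{back}) has the law of
$\eta^o_{t-4iS}\cap B_k$ for the process on $X_k$. Since
$2S\leq t-4iS\leq3S\leq T_k$, it is large with probability at least $a_k$. It
is independent of $R^{\rm old}_t$, which concerns later marks. Hence $t$ is
promising with probability at least
\begin{equation}
\alpha:=(\la/64)(\la/16)^k.
\end{equation}
Call a window \emph{good} if at least $\alpha J/2$ of its trial times are
promising. The fraction of promising trial times in a window has mean at least
$\alpha$, and it is at most $\alpha/2+1_{\{\rm good\}}$. So each window is good
with probability at least $\alpha/2$. This event depends only on the old marks
inside the window, so different windows are independent.

Let $\eta^o$ be the process on $X_k$. Let ${\cal E}$ be the event that, for
some $i$, the $i$-th window is good and $\eta^o_{4iS}\cap B_k$ is large. The
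event that the $i$-th window is the \emph{last} good one depends only on marks
after time $4iS$. It is therefore independent of $\eta^o_{4iS}$. Summing over
$i$ and using (\ref{ak}), we get
\begin{equation}\label{Ebd}
\P[{\cal E}]\geq a_k\big(1-(1-\alpha/2)^W\big)\geq a_k-e^{-\alpha W/2}.
\end{equation}
Let ${\cal T}$ be the set of trial times $t$ such that $o\in\eta^o_t$ and
$R^{\rm old}_t$ occurs. Since two large sets intersect, we have
$|{\cal T}|\geq\alpha J/2$ on ${\cal E}$.

Now condition on all old marks, which determine ${\cal E}$ and ${\cal T}$. Say
that $t\in{\cal T}$ is a \emph{success} if $R^{\rm new}_t$ occurs and the
process on $B_{k+1}$, started in $\{g_{k+1}\}$ at time $t+m$, is large at time
$t+U$. This depends only on the new marks in $(t,t+U]$. We have
$(k+1)^4\leq U-m\leq T_{k+1}$. By (\ref{route}) and Lemma~\ref{L:blob}, the
elements of ${\cal T}$ are therefore independently successes with probability
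at least
\begin{equation}
\beta:=\tfrac12(\la/16)^m.
\end{equation}
On ${\cal E}$, there is a success with conditional probability at least
$1-e^{-\alpha\beta J/2}$.

Let $t$ be the first success. Then the process on $X_{k+1}$ started in $\{o\}$
contains a large subset of $B_{k+1}$ at time $t+U\leq T_k$, and the new marks
after this time have not been used. If $2T_k\leq t'\leq T_{k+1}$, then
$(k+1)^4\leq t'-(t+U)\leq T_{k+1}$. By Lemma~\ref{L:blob}, the process still
contains a large subset of $B_{k+1}$ at time $t'$, except with probability
$\rho^{n_{k+1}/2}+2^{-k-1}\leq2^{-k}$. Together with (\ref{Ebd}), this proves
that
\begin{equation}\label{rec}
a_{k+1}\geq a_k-e^{-\alpha W/2}-e^{-\alpha\beta J/2}-2^{-k}.
\end{equation}

It remains to estimate the exponents. Below, the constants in the $O$-terms
depend only on $q$. Since $\ell\geq16^q$, we have $\la/16\geq\ell^{-1-1/q}$.
Also $(1+1/q)(q-4)\leq q-3$. It follows that
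\begin{equation}
\begin{aligned}
\log_\ell\alpha&\geq-2k-2,&\qquad\log_\ell W&\geq(q-2)(2k-1)-1,\\
\log_\ell\beta&\geq-(q-3)k^2-O(k),&\log_\ell J&\geq(q-2)k^2-O(k).
\end{aligned}
\end{equation}
Hence $\alpha W\geq\ell^k$ and $\alpha\beta J\geq\ell^{k^2-O(k)}$. If $K$ is
large, both exponential terms in (\ref{rec}) are at most $2^{-k}$ for all
$k\geq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) is Lemma~\ref{L:die}. For part (ii), we start the induction by means
of the extra edge. With probability at least $\la/16$, there is a step from $o$
to $g_K$ in $(0,1]$. Since $2T_{K-1}\geq K^4+1$ for $K$ large,
Lemma~\ref{L:blob} gives
\begin{equation}
a_K\geq(\la/16)(1-\rho-2^{-K})\geq\la/32.
\end{equation}
The constant $\la$ does not depend on $K$, so we may assume that
$3\sum_{k\geq K}2^{-k}\leq\la/64$. Lemma~\ref{L:step} then shows by induction
that $a_k\geq\la/64$ for all $k\geq K$.

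Put $t_k:=2T_{k-1}$. Consider the set of $y\in B_k$ such that an infection path
in $X_k$ leads from $(o,0)$ to $(y,t_k)$, and the set of $y\in B_k$ such that
an infection path in $X_k$ leads from $(y,t_k)$ to $(o,2t_k)$. These sets are
independent. By (\ref{ak}) and duality, each is large with probability at least
$a_k$. If both are large, then they intersect. So on $G'$,
\begin{equation}
\P[o\in\eta^o_{2t_k}]\geq(\la/64)^2\qquad(k\geq K).
\end{equation}
With at least this probability, $o\in\eta^o_{2t_k}$ for infinitely many $k$.
Thus the process on $G'$ survives locally.
\end{proof}

In the remaining two proofs, $G$ is again an arbitrary connected graph of
bounded degree, and $\la$ is an arbitrary infection rate.

\begin{proof}[Proof of Theorem~\ref{T:stable}]
Let $G'$ be a finite modification of $G$. Let $F$ be a finite set that contains
$o$ and the endpoints of all edges in which $G$ and $G'$ differ. Since
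$p^G_{t+2}(o,o)\geq p^G_1(o,x)\,p^G_t(x,y)\,p^G_1(y,o)$, condition
(\ref{decay}) implies that
\begin{equation}\label{decay2}
\int_0^\infty t\,p^G_t(x,y)\,\di t<\infty\qquad(x,y\in V).
\end{equation}

In the graphical representation of $G'$, define an \emph{excursion} to be a
pair consisting of an arrow that leaves $F$ and a later arrow that enters $F$,
joined by an infection path outside $F$. Such a path uses only edges of $G$.
Let $\partial F$ be the set of vertices outside $F$ with a neighbor in $F$. The
expected number of excursions whose time span contains a given interval of
length $U$ is at most
\begin{equation}
\la^2|F|^2\sum_{x,y\in\partial F}\int_U^\infty t\,p^G_t(x,y)\,\di t.
\end{equation}
By (\ref{decay2}), we can fix $U$ such that this is less than one.

Let ${\cal C}_n$ be the event that the following three conditions hold for the
interval $I_n:=[n,n+U]$: no excursion spans $I_n$, no arrow in $I_n$ has an
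endpoint in $F$, and each vertex of $F$ has a recovery mark in $I_n$. The three
conditions depend on disjoint sets of marks and have positive probabilities, so
$\P[{\cal C}_0]>0$. Time shifts act ergodically on the marks. Hence, almost
surely, ${\cal C}_n$ occurs for some integer $n\geq0$.

On ${\cal C}_n$, an infection path from $(o,0)$ that lasts beyond $I_n$ can
neither enter, leave, nor stay in $F$ during $I_n$. So it is outside $F$
throughout $I_n$. It cannot return to $F$ afterwards, since this would create
an excursion spanning $I_n$. Thus, almost surely, $F$ is eventually healthy
forever, and there is no local survival on $G'$.

Finally, on the event that $F$ is healthy from an integer time $j$ on, the
process on $G'$ is contained in the process on $G\beh F$ started at time $j$ in
the finite set $\eta^o_j\beh F$. If the process on $G$ dies out, then so does
this one, for every $j$.
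\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unif}]
The function $m(t):=\sup_x\E[|\eta^x_t|]$ is locally bounded and
submultiplicative, so $r:=\lim_{t\to\infty}t^{-1}\log m(t)$ exists. We assume
that $r\geq0$ and construct a local limit of $G$ on which the process survives
at every rate $\la'>\la$. This shows that $r<0$ whenever $\la<\la_{\rm u}(G)$.
The second claim then follows from Theorem~\ref{T:stable}.

For $\alpha>r$, define a measure on the finite subsets of $V$ by
$\nu_\alpha:=\sum_y\int_0^\infty e^{-\alpha t}\,\P[\eta^y_t\in\cdot\,]\,\di t$.
By duality, for finite $A$,
\begin{equation}\label{halpha}
h_\alpha(A):=\int\nu_\alpha(\di B)\,1_{\{A\cap B\neq\emptyset\}}
=\int_0^\infty e^{-\alpha t}\,\E[|\eta^A_t|]\,\di t.
\end{equation}
Put $\pi_\alpha:=\sup_xh_\alpha(\{x\})<\infty$. The first expression in
(\ref{halpha}) shows that $0\leq h_\alpha(A\cup\{x\})-h_\alpha(A)\leq\pi_\alpha$.
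The second shows that
\begin{equation}\label{resolv}
L_\la h_\alpha(A)=\alpha h_\alpha(A)-|A|
\quad\mbox{and}\quad h_\alpha(A)\geq|A|/(1+\alpha).
\end{equation}
Since $h_\alpha(A)\leq\pi_\alpha|A|$, we get
$L_\la h_\alpha\leq(\alpha-1/\pi_\alpha)h_\alpha$, and hence
\begin{equation}
m(t)\leq(1+\alpha)\,\pi_\alpha\,e^{(\alpha-1/\pi_\alpha)t}\qquad(t\geq0).
\end{equation}
It follows that $r\leq\alpha-1/\pi_\alpha$. In particular,
$\pi_\alpha\to\infty$ as $\alpha\downarrow r$.

Choose $\alpha_n\downarrow r$ and vertices $x_n$ with
$h_{\alpha_n}(\{x_n\})/\pi_{\alpha_n}\to1$. Since $G$ has bounded degree, we
can pass to a subsequence along which $(G,x_n)$ converges to a rooted local
limit $(H,x)$. Using isomorphisms between balls of growing radius, we view
$h_{\alpha_n}/\pi_{\alpha_n}$ as a function on the subsets of these balls in
$H$. Its value at $A$ lies in $[0,|A|]$. Along a further subsequence, it
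therefore converges pointwise to a function $h$ on the finite subsets of $H$.
The limit has increments in $[0,1]$ and satisfies $h(\emptyset)=0$ and
$h(\{x\})=1$. The sums in (\ref{gen}) are finite, so (\ref{resolv}) yields
$L_\la h=rh\geq0$ on $H$.

Let $\la'>\la$ and $\rho:=\la/\la'$. By Lemma~\ref{L:trans},
$L_{\la'}\rho^h\leq0$. For the process on $H$ with infection rate $\la'$, this
means that $\rho^{h(\eta^x_t)}$ is a bounded supermartingale. Consequently,
\begin{equation}
\P[\eta^x_t=\emptyset]\leq\E\big[\rho^{h(\eta^x_t)}\big]\leq\la/\la'
\qquad(t\geq0),
\end{equation}
so the process survives with probability at least $1-\la/\la'$.
\end{proof}

\appendix

\section{An exponential transform}

The lemma below trades an increase of the infection rate for boundedness of a
subharmonic function. It is a version of \cite[Lemma~5]{Swa18} and of the
computation with which that lemma is applied there. We replace the Taylor
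estimate by convexity, because Lemma~\ref{L:blob} requires an increase of the
rate by a large factor.

\begin{lemma}[Exponential transform]\label{L:trans}
Let $h$ be a real function on the finite sets of vertices of a locally finite
graph, such that $0\leq h(A\cup\{x\})-h(A)\leq1$ for all $A$ and $x$. Then, for
all $\la>0$ and $0<\rho<1$,
\begin{equation}
L_\la\rho^h\leq-(\rho^{-1}-1)\,\rho^h\,L_{\rho\la}h.
\end{equation}
\end{lemma}

\begin{proof}
Fix $A$, and set
\begin{equation}
\Sigma_+:=\sum_{x\in A}\ \sum_{y\notin A,\ y\sim x}
\big\{h(A\cup\{y\})-h(A)\big\},\qquad
\Sigma_-:=\sum_{x\in A}\big\{h(A)-h(A\beh\{x\})\big\}.
\end{equation}
Each summand lies in $[0,1]$. For $z\in[0,1]$, convexity gives
$\rho^z-1\leq-(1-\rho)z$ and $\rho^{-z}-1\leq(\rho^{-1}-1)z$. Inserting these
bounds in (\ref{gen}), we find that
\begin{equation}
\rho^{-h(A)}L_\la\rho^h(A)\leq-\la(1-\rho)\Sigma_++(\rho^{-1}-1)\Sigma_-
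=-(\rho^{-1}-1)\big(\rho\la\Sigma_+-\Sigma_-\big).
\end{equation}
The last bracket equals $L_{\rho\la}h(A)$.
\end{proof}

\end{document}
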